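\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\F{\mathbb F}
\def\La{\Lambda}
\def\Om{\Omega}
\def\a{\alpha}
\def\b{\beta}
\def\tr{\mathop{\rm tr}}
\def\Hom{\mathop{\rm Hom}}
\def\gen#1{\langle #1\rangle}
\def\ext#1{{\textstyle\bigwedge^{#1}}}
\def\one{{\bf 1}}

\newtheorem{te}{Theorem}
\newtheorem{pr}{Proposition}
\newtheorem{lm}{Lemma}
\newtheorem{re}{Remark}

\title{The minimum of the Thompson--Smith lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the minimum of the Thompson--Smith lattice, the even
unimodular lattice of rank $248$ preserved by the sporadic group of
Thompson. It was known to be $10$ or $12$, and we prove that it is
$12$. The proof has two parts. The first one is local: the sublattice
fixed by an involution is studied through a $\Z_2^8$-grading with
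one-dimensional components, which turns it into a chain of binary
codes. The second one is global: the resulting congruences, transferred
to a $\Z_2^5$-grading of the whole space, are incompatible with the
moments of an orbit of vectors of norm $10$.
\end{abstract}

\section{Introduction}

Many remarkable Euclidean lattices come from representations of finite
groups. If an absolutely irreducible rational representation stays
irreducible modulo every prime, it has only one invariant lattice up to
scaling, and in dimension greater than one this lattice is even and
unimodular \cite{Th1}. The root lattice $E_8$ and the Leech lattice are
the classical examples. The character table thus guarantees that the
lattice exists, but it says little about its minimum, which is the
invariant governing the density of the associated sphere packing. In
large rank the minimum is also out of reach of a direct enumeration of
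short vectors.

A well-known instance is the lattice $\La$ of rank $248$ with which
Thompson and Smith constructed the sporadic simple group $Th$
\cite{Th2,Smith}. Their starting point was a grading of the Lie algebra
of type $E_8$ by $\Z_2^5$, whose $31$ homogeneous components are Cartan
subalgebras. This example gave rise to the theory of orthogonal
decompositions of Lie algebras and of their invariant lattices,
developed in the book of Kostrikin and Tiep \cite{KT}.

The best previous information on the minimum of $\La$ comes from
spherical designs. The orbits of $Th$ are designs of high strength, and
Venkov's inequality for strongly perfect lattices \cite{Ven} gives
$\min\La\ge10$; see Lempken, Schr\"oder and Tiep \cite{LST} and Nebe
\cite{Ne1,Ne2}. On the other hand, a vector of norm $12$ was found by
constructing the representation explicitly \cite{Ne1}. Whether the
minimum is $10$ or $12$ is stated as an open problem in \cite{Ne1}, and
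the same alternative is recorded in \cite[Corollary~3.10]{Ne2}. We know
of no later progress. Here we show that $\min\La=12$.

As in Venkov's method, we average a polynomial over an orbit and compare
the result with a pointwise bound forced by integrality. What we add is
the $2$-adic information which makes such a bound strong enough. It is
obtained by diagonalizing two abelian groups of isometries and letting
their normalizers act. Beyond published tables of characters and of
maximal subgroups, no computer calculation is used.
\smallskip

The paper is organized as follows. Section~2 fixes the notation and
lists the known facts that we use. Section~3 deals with the sublattice
fixed by an involution. In Theorem~\ref{local} we show that it is a
rescaled odd unimodular lattice of rank $120$, and we obtain the basic
congruences. A vector of norm $12$ is also produced there by hand.

In Section~4 we pass to the $\Z_2^5$-grading. We restrict the inner
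products of a hypothetical vector of norm $10$ with its images under
involutions, we bound its stabilizer, and we reach a contradiction in
Theorem~\ref{main}.

\section{Preliminary notions}

The \emph{norm} of a vector $v$ is $(v,v)$, and the \emph{minimum} of a
lattice is the least norm of a nonzero vector. Throughout, $G=Th$, of
order $2^{15}\cdot3^{10}\cdot5^3\cdot7^2\cdot13\cdot19\cdot31$. We
denote by $\La$ the even unimodular $G$-lattice of rank $248$, and by
$\chi$ the character of $V=\Q\La$. For $g\in G$ and $v\in V$ put
$$X_g(v)=(v,gv).$$
If $g$ is an involution, the map $v\mapsto X_g(v)\bmod 2$ is additive
on $\La$. We rely on the following published facts.
\smallskip

\noindent\textbf{(F1)} \cite{Atlas} The classes of elements of orders
$2,3,4,5,6,10$ in $G$, and the values of $\chi$ on them, are those of
Table~1. The squares of $6A,6B,6C$ lie in $3C,3A,3B$ respectively.
There are elements of order $20$, and none of order $91$ or $133$.

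\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|c|c|c|}
\hline
&$1A$&$2A$&$3A$&$3B$&$3C$&$4A$&$4B$&$5A$&$6A$&$6B$&$6C$&$10A$\\ \hline
$\chi$&$248$&$-8$&$14$&$5$&$-4$&$8$&$0$&$-2$&$4$&$-2$&$1$&$2$\\ \hline
\end{tabular}\smallskip

\textsc{Table 1}
\end{center}\smallskip

\noindent\textbf{(F2)} \cite{Atlas} The centralizer of an involution
$t$ has a normal extraspecial subgroup $Q_t\cong2^{1+8}_+$, with centre
$\gen t$ and quotient $A_9$. Hence $G$ has $976841775$ involutions.
Moreover $G$ contains the Dempwolff group $D$, which has a normal
subgroup $E\cong\Z_2^5$ with $D/E\cong{\rm GL}_5(2)$ acting naturally
on $E$.
\smallskip

\noindent\textbf{(F3)} \cite{Atlas,Lin} The odd part of the order of a
maximal subgroup of $G$ is at most $10935$, except for two subgroups of
order $2^4\cdot3^{10}$ and for
$${}^3D_4(2){:}3,\qquad U_3(8){:}6,\qquad(3\times G_2(3)){:}2,$$
where it is $3^5\cdot7^2\cdot13$, $3^5\cdot7\cdot19$ and
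$3^7\cdot7\cdot13$ respectively. The maximal subgroups of $G_2(3)$
containing a Sylow $3$-subgroup have order $2^4\cdot3^6$.
\smallskip

\noindent\textbf{(F4)} \cite{Brauer} The nontrivial irreducible
$2$-modular Brauer characters of $A_9$ have degree at least $8$. Three
have degree $8$, and one of these takes the value $3$ on $5$-cycles.
The other two appear in Table~2, with three further irreducible
characters. The columns are labelled by cycle types.

\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|}
\hline
&$1$&$3$&$3^2$&$3^3$&$5$&$7$&$9A$&$9B$&$5\cdot3$ (two classes)\\ \hline
$\bf8$&$8$&$-4$&$2$&$-1$&$-2$&$1$&$2$&$-1$&$1$\\
$\bf8'$&$8$&$-4$&$2$&$-1$&$-2$&$1$&$-1$&$2$&$1$\\
$\bf20$&$20$&$-4$&$-1$&$2$&$0$&$-1$&$-1$&$-1$&$(-3\pm\sqrt{-15})/2$\\
$\bf20^*$&$20$&$-4$&$-1$&$2$&$0$&$-1$&$-1$&$-1$&$(-3\mp\sqrt{-15})/2$\\
$\bf26$&$26$&$8$&$-1$&$-1$&$1$&$-2$&$-1$&$-1$&$-2$\\ \hline
\end{tabular}\smallskip

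\textsc{Table 2}
\end{center}\smallskip

\noindent From the table,
$\ext2{\bf8}={\bf1}+{\bf1}+{\bf26}$ and
$\ext3{\bf8}={\bf8}+{\bf8'}+{\bf20}+{\bf20^*}$, and the same holds with
$\bf8$ and $\bf8'$ interchanged.
\smallskip

\noindent\textbf{(F5)} \cite{LST}, \cite[\S3.3]{Ne2} The mean of an
even polynomial of degree at most $6$ over a $G$-orbit in $V$ equals
its mean over the sphere containing the orbit. Furthermore
$\min\La\ge10$.

\section{Local approach}

Fix an involution $t$, and put $C=C_G(t)$, $Q=Q_t$ and $W=Q/\gen t$.
Squaring in $Q$ induces a nondegenerate quadratic form $\theta$ on
$W\cong\F_2^8$, with polar form $b$. There are $135$ nonzero singular
vectors, and the set $\Om=\theta^{-1}(1)$ has $120$ elements. For
$a\ne0$ we have
\begin{equation}\label{count}
\#\{i\in\Om\colon b(a,i)=1\}=64-8\,\theta(a).
\end{equation}

Let $V^\pm$ be the eigenspaces of $t$, of dimensions $120$ and $128$,
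and let $\La^+=\La\cap V^+$. The trace of $g\in C$ on $V^\pm$ is
$(\chi(g)\pm\chi(tg))/2$. So the nonzero singular vectors of $W$ have
trace $-8$ on $V^+$, and the nonsingular ones have trace $0$ or $8$.
The multiplicity of the trivial character is nonnegative and
$120-8\cdot135+8\cdot120=0$, hence the latter trace is always $8$. Thus
all the elements of order $4$ in $Q$ lie in $4A$. They have square $t$,
so they are conjugate in $C$, and $C$ is transitive on $\Om$.

By (\ref{count}), the character of $W$ on $V^+$ is
$a\mapsto\sum_{i\in\Om}(-1)^{b(a,i)}$. We get a grading with
one-dimensional, pairwise orthogonal components,
$$V^+=\bigoplus_{i\in\Om}\Q u_i,\qquad a\,u_i=(-1)^{b(a,i)}u_i\quad(a\in W),$$
where we choose $u_i$ primitive in $\La$. The group $C$ permutes the
$u_i$ up to sign, so they have the same norm. For an odd prime $p$, the
projection onto $\Q u_i$ preserves the $p$-adic completion of $\La$,
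which is unimodular; hence $p$ does not divide this norm. We write
$(u_i,u_i)=2^s$, and note that $s\ge4$ by (F5).

The trace on $V^+$ of an element of odd order of $C$ is its number of
fixed points in $\Om$. For order $5$ this number is $0$. The fixed
space in $W$ is nondegenerate, so it is zero. By (F4), $W$ is an
absolutely irreducible $A_9$-module, and we may name the characters so
that it affords $\bf8$.

Define $c\colon\La\to\Z^\Om$ by $c(v)=((v,u_i))_{i\in\Om}$, and let
$M=c(\La)$. The map $c$ is $C$-equivariant, for the action on $\Z^\Om$
by signed permutations. With the standard product on $\Z^\Om$,
\begin{equation}\label{prod}
c(v)\cdot c(v')=2^{s-1}(v,v'+tv').
\end{equation}
For a $C$-invariant lattice $L\subset\Z^\Om$ consider the binary codes
$$L_j=\{y\bmod2\colon y\in\Z^\Om,\ 2^jy\in L\}\subset\F_2^\Om\qquad(j\ge0).$$
They are $A_9$-modules. We regard their words both as functions on
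$\Om$ and as subsets of $\Om$. The constant function is $\one$, and
$\ell_a$ is the function $b(a,\cdot)$.

\begin{te}\label{local}
The vectors $u_i$ have norm $32$, and the following assertions hold.
\begin{itemize}
\item[(a)] $(v,u_i)\equiv X_t(v)\pmod2$ for all $v\in\La$ and $i\in\Om$.
\item[(b)] $X_q(v)+X_{tq}(v)\equiv X_t(v)\pmod2$ for all $v\in\La$ and
all involutions $q\in Q$.
\item[(c)] The codes $M_0,M_1,M_2,M_3$ have dimensions $1,29,91,119$.
Moreover $M_2=M_1^\perp$, and $M_1$ contains all the $\ell_a$.
\item[(d)] $\La^+=(1+t)\La$, and $\La^+$ has minimum $12$.
\end{itemize}
\end{te}

\begin{re}\rm
The proof shows that $\frac1{\sqrt2}\La^+\cong\frac14M$ is an odd
unimodular lattice of rank $120$ and minimum $6$. In particular $t$ acts
on $\La/2\La$ with $120$ Jordan blocks of size $2$ and $8$ of size $1$.
\end{re}

Some preparation is needed for the proof. Let $P_r\subset\F_2^\Om$ be
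the space of restrictions of polynomial functions of degree at most $r$
on $W$. The element $1-a$ acts on $\Z^\Om$ as multiplication by $2$ on
the support of $\ell_a$ and by $0$ elsewhere. Therefore
\begin{equation}\label{shift}
P_1L_j\subset L_{j+1}
\end{equation}
for every $C$-invariant lattice $L$. Also, if $L\cdot L'\subset2^k\Z$,
then $L_i\perp L'_j$ whenever $i+j<k$.

\begin{lm}\label{poly}
\begin{itemize}
\item[(i)] $P_1=\gen\one\oplus\{\ell_a\colon a\in W\}$ has dimension
$9$, and $P_3=P_2^\perp$.
\item[(ii)] If $Y$ is a submodule of $P_2$ not contained in $P_1$, then
$\ell_a\ell_{a'}\in Y+P_1$ whenever $b(a,a')=0$.
\item[(iii)] Every nonzero self-orthogonal submodule of $P_3/P_2$ has
Brauer character $\bf20$ or $\bf20^*$.
\end{itemize}
\end{lm}

\noindent\textbf{Proof.} Identify $W$ with its dual through $b$. The
polynomial functions of degree at most $r$ on $W$, modulo those of
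smaller degree, form $\ext rW$. Let $\eta\in\ext2W$ be the class of
$\theta$. Multiplication by $\eta$ makes the exterior algebra a complex.
This complex is the tensor product of the four analogous complexes of
hyperbolic planes, each of which has homology only in degree $1$. So it
is exact in degrees at most $3$.

Let $f$ have degree $r\le3$ and vanish on $\Om$, that is,
$\theta f=0$. Its leading term is then of the form $\eta\wedge p$, and
subtracting $(1+\theta)p$ lowers the degree. It follows that
$P_r/P_{r-1}\cong\ext rW/(\eta\wedge\ext{r-2}W)$ for $r\le3$. These
quotients have dimensions $1,8,27,48$, so $\dim P_2=36$ and
$\dim P_3=84$. For $f\in P_2$ and $f'\in P_3$, the polynomial
$\theta ff'$ has degree less than $8$ and so has sum zero on $W$. This
proves (i).

Let $B\subset\ext2W$ be the preimage of the image of $Y$ in $P_2/P_1$,
and let $N$ be the kernel of $a\wedge a'\mapsto b(a,a')$. By (F4),
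$N/\gen\eta$ is simple. If $N\not\subset B$, then $B\cap N=\gen\eta$
and $\dim B=2$. The perfect group $A_9$ would act trivially on $B$,
which is impossible because $W$ is absolutely irreducible. This proves
(ii).

Finally, $P_3/P_2$ carries a nondegenerate form by (i), and its Brauer
character is ${\bf8'}+{\bf20}+{\bf20^*}$. A self-orthogonal submodule
$U$ is dual to the quotient by $U^\perp\supset U$. So $U$ involves
neither the self-dual factor $\bf8'$ nor both of the other two.
$\square$\smallskip

\begin{lm}\label{sodd}
The exponent $s$ is odd. Hence $s\ge5$.
\end{lm}

\noindent\textbf{Proof.} Take $h\in C$ of class $3B$. Its traces on
$V^+$ and $V^-$ are $3$ and $2$. So $h$ has $3$ fixed points and $39$
orbits of length three on $\Om$. Its fixed space in $W$ is therefore an
anisotropic plane, and $C_Q(h)$ is a quaternion group $Q_8$.

Let $\omega$ be a primitive cube root of unity. The space
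$Y=\ker(h^2+h+1)$ is a vector space over $\Q(\omega)$, with a Hermitian
form whose trace is the given inner product. The $2$-adic completion of
$\La\cap Y$ is an orthogonal summand of that of $\La$, so it is
unimodular. As $2$ is inert in $\Q(\omega)$, the Hermitian determinant
of $Y$ has even $2$-adic valuation.

Now $Y=Y^+\perp Y^-$, where $Y^\pm=Y\cap V^\pm$ have dimensions $39$
and $42$. The space $Y^+$ has an orthogonal basis of vectors
$u_i-hu_i$, each of Hermitian length $2^s$. The space $Y^-$ is an
orthogonal sum of $21$ copies of the faithful irreducible
$\Q(\omega)Q_8$-module, whose invariant Hermitian form is unique up to
a rational factor. A model of this module is the rational Hamilton
quaternion algebra, with $Q_8$ acting on the left and
$\omega=(-1+{\bf i}+{\bf j}+{\bf k})/2$ on the right. Its orthogonal
basis $1,\,{\bf i}-{\bf j}$ shows that the determinant is $2$, up to
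norms. Consequently $39s+21$ is even. $\square$\smallskip

\begin{lm}\label{noquad}
$M_1\cap P_2\subset P_1$.
\end{lm}

\noindent\textbf{Proof.} Since $G$ has elements of order $20$, there
are commuting $f,g\in C$ with $f$ of order $5$ and $g^2=t$. The element
$f$ makes $W$ a plane over $\F_{16}$. As $C_Q(f)=\gen t$, we have
$g\notin Q$, so $g$ is an $\F_{16}$-linear involution of $W$. Hence its
fixed space is $W_0=(1+g)W$, and $W_0=W_0^\perp$. On $W_0$ the form
$\theta$ is linear and $f$-invariant, so it is zero. Thus $g$ fixes no
point of $\Om$.

For a word $x$ put $\kappa(x)=|x\cap gx|\bmod4$. As $g$ acts on
$\Z^\Om$ by a signed involution without fixed coordinates,
$y\cdot gy\equiv\kappa(x)\pmod4$ for every integral lift $y$ of $x$.
By (\ref{prod}) and Lemma~\ref{sodd} we have $M\cdot M\subset16\Z$, so
$\kappa$ vanishes on $M_1$. Also
$\kappa(x+p)=\kappa(x)+\kappa(p)+2|x\cap gp|$. By (\ref{count}), an
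affine subspace of codimension at most $2$ meets $\Om$ in a multiple of
$4$ points, so $\kappa$ vanishes on $P_1$. Since $P_2\perp P_1$, we
obtain $\kappa(x+p)=\kappa(x)$ for $x\in P_2$ and $p\in P_1$.

Choose $a,a'$ with $b(a,(1+g)a')=1$. Adding to $a'$ an element of
$W_0$, we may assume that $b(a,a')=0$. We have
$b(a,(1+g)a)=\theta(a+ga)=0$, and likewise for $a'$. It follows that
$T=\gen{a,a',ga,ga'}$ is nondegenerate of dimension $4$. The support of
$\ell_a\ell_{a'}\ell_{ga}\ell_{ga'}$ is the intersection of $\Om$ with
a coset of $T^\perp$, so it has $6$ or $10$ points. Thus
$\kappa(\ell_a\ell_{a'})=2$ and $\ell_a\ell_{a'}\notin M_1+P_1$. Apply
Lemma~\ref{poly}(ii) to $Y=M_1\cap P_2$. $\square$\smallskip

\noindent\textbf{Proof of Theorem~\ref{local}.}
\emph{Step 1: $M_0=\gen\one$.} The code $M_0$ is nonzero, because $u_i$
is primitive and $\La$ is unimodular. For $x\in M_0$ and $p\in P_3$ we
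have $px\in M_3\subset M_0^\perp$. Hence $x\in P_3^\perp=P_2$, and
$M_0\subset P_1$ by Lemma~\ref{noquad}. If $M_0\ne\gen\one$, then $M_0$
contains all the $\ell_a$. By (\ref{shift}), $M_1$ contains all the
$\ell_a\ell_{a'}$, against Lemma~\ref{noquad}. So $M_0=\gen\one$, and
$P_j\subset M_j$ for all $j$.\smallskip

\emph{Step 2: $s=5$, and assertions {\rm(a)} and {\rm(b)}.} Let
$w\in\Z^\Om$ have all its entries odd. Write $w_i^2=1+8\varepsilon_i$
and put $z=\sum_i\varepsilon_i\,i\in W$. By (\ref{count}), for all
$a\in W$,
\begin{equation}\label{eps}
\frac{w\cdot w-w\cdot aw}{16}=\frac18\sum_{b(a,i)=1}w_i^2
\equiv\theta(a)+b(a,z)\pmod2.
\end{equation}
As $\theta$ is not linear, the numbers $w\cdot aw$ cannot all be
divisible by $32$. Step~1 provides such a $w$ in $M$, so $s=5$ by
(\ref{prod}).

Suppose that $w=c(v)$. For $q\in Q$ with image $a$ we have
$w\cdot aw=16(X_q(v)+X_{tq}(v))$, so (\ref{eps}) becomes
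$$X_t(v)-X_q(v)-X_{tq}(v)\equiv\theta(a)+b(a,z)\pmod2.$$
If $a\in\Om$, then $tq=q^{-1}$ and $X_{tq}=X_q$. Hence $\ell_z$ is
constant on $\Om$, which forces $z=0$. Therefore $X_t(v)$ is odd, and
taking $\theta(a)=0$ gives (b) for this $v$. The vectors $v$ with
$c(v)$ odd form the complement of a subgroup of index $2$, so they
generate $\La$. Both sides of (a) and of (b) are additive modulo $2$,
and the two assertions follow.\smallskip

\emph{Step 3: $M_1\not\subset P_2$.} Otherwise $M_1=P_1$. Change the
signs of the $u_i$ so that some $w\in M$ has all its entries congruent
to $1$ modulo $4$. For $g\in C$, the word $(gw-w)/2\bmod2$ records the
signs in the matrix of $g$, and it lies in $P_1$. Hence $C=QC_0$, where
$C_0$ is the subgroup acting by permutation matrices or their
negatives. We have $C_0\cap Q=\gen t$, so $C_0/\gen t\cong A_9$. This
group is perfect, so $C_0$ acts by permutation matrices.

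A Sylow $2$-subgroup of $A_9$ is neither cyclic nor dihedral. So a
Sylow $2$-subgroup of $C_0$ is neither cyclic nor generalized
quaternion, and it contains an involution $g\ne t$. The trace of $g$ on
$V^+$ is then nonnegative, whereas $(\chi(g)+\chi(tg))/2=-8$.\smallskip

\emph{Step 4: assertion {\rm(c)}, and $\La^+=(1+t)\La$.} Let
$L=\frac12c(\La^+)$. From (\ref{prod}) and the unimodularity of $\La$,
$$L=\{d\in\Q^\Om\colon d\cdot M\subset16\Z\},\qquad
2L\subset M\subset L,\qquad L\cdot L\subset8\Z.$$
If $d\in L$ were not integral, $w=2d$ would have odd entries by Step~1,
and $w\cdot aw\in32\Z$ for all $a$. This was excluded in Step~2. Hence
$16\Z^\Om\subset M\subset L\subset\Z^\Om$, and $L$ and $M$ reduce
modulo $16$ to dual codes. Their orders have product $16^{120}$, so the
inclusions $L_j\subset M_{3-j}^\perp$ are equalities for $0\le j\le3$.
In particular $L_0\subset P_2$ and $L_1\subset P_3$.

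We claim that $L_1\cap P_2=P_1$. If not, Lemma~\ref{poly}(ii) gives
$\ell_a\ell_{a'}\in L_1$ whenever $b(a,a')=0$. As $L_1$ is orthogonal
to $M_2\supset P_1M_1$, the code $M_1$ is orthogonal to all the
products $\ell_a\ell_{a'}\ell_{a''}$ with $b(a,a')=0$. It is also
orthogonal to $P_2$. Any three vectors of a symplectic basis include an
orthogonal pair, so $M_1\subset P_3^\perp=P_2$, against Step~3.

The claim gives $L_0\subset P_1$, and then $L_0=\gen\one$ as in Step~1.
It also shows that $M_1/P_1\subset L_1/P_1$ embed in $P_3/P_2$. They
are nonzero, and they are self-orthogonal because
$L\cdot L\subset8\Z$. By Lemma~\ref{poly}(iii) both have dimension
$20$. Thus $L_0=M_0$ and $L_1=M_1$, and by duality $L_2=M_2$ and
$L_3=M_3$. This proves (c) and $L=M$. Since $c(v+tv)=2c(v)$, the last
equality says that $\La^+=(1+t)\La$.\smallskip

\emph{Step 5: the minimum of $\La^+$.} The norm of $y=v+tv$ is
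$2((v,v)+X_t(v))=c(v)\cdot c(v)/8$. If it were $10$, then $X_t(v)$
would be odd, and (a) would give $c(v)\cdot c(v)\ge120$, which is
absurd. So $\min\La^+\ge12$.

An element of $C$ of class $3A$ has trace $6$ on $V^+$; let $Z$ be its
set of six fixed points in $\Om$. Its image in $A_9$ lies in a group
$T\cong\Z_3^3$ generated by three disjoint $3$-cycles, and $T$
preserves $Z$. By Table~2, $T$ has no nonzero fixed vector on $\bf8$,
$\bf20$ or $\bf20^*$. The map $x\mapsto|x\cap Z|\bmod2$ is a
$T$-invariant linear form on $M_1/\gen\one$, so it is zero. Hence
$Z\in M_1^\perp=M_2$.

Thus $M$ contains a vector $4e$ with $e\bmod2=Z$. The code $M_3$
consists of all the words of even weight, and $16\Z^\Om\subset M$, so we
can adjust $e$ to have entries $\pm1$ on $Z$ and $0$ elsewhere. If
$c(v)=4e$, then $v+tv$ has norm $96/8=12$. $\square$

\section{Global approach}

We now combine the information supplied by Theorem~\ref{local} for the
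$31$ involutions of the group $E$.

\subsection{The $\Z_2^5$-grading}

Let $t\in E$ be an involution. The group $C_D(t)$ has index $9$ in
$C_G(t)$. Hence it contains $Q_t$, with quotient $A_8$, and so its
normal $2$-subgroup $E$ lies in $Q_t$. Thus $E$ has nine conjugates
$E_1,\dots,E_9$ under $C_G(t)$, and their images $\bar E_k$ in $W$ are
totally singular of dimension $4$. The intersection of two of them is
invariant under a subgroup $A_7$. This subgroup has elements of order
$5$, which act irreducibly on each of the two spaces. So the $\bar E_k$
meet pairwise trivially, and they partition the $135$ nonzero singular
vectors. As all involutions are conjugate, each one lies in nine
conjugates of $E$ with these properties. What we prove for $E$ holds
for all its conjugates.

Since $\chi=-8$ on the involutions, the grading induced by $E$ is
$V=\bigoplus_{\a\ne1}V_\a$, where $\a$ runs over the $31$ nontrivial
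characters $E\to\{\pm1\}$ and $\dim V_\a=8$. Let $\pi_\a$ be the
projection onto $V_\a$, and put
$$n_\a(v)=4(\pi_\a v,\pi_\a v).$$
Omitting $v$ from the notation, we have $4X_g=\sum_\a\a(g)n_\a$ for
$g\in E$, and therefore
\begin{equation}\label{fourier}
\sum_{g\in E}X_g=0,\qquad\sum_{g\in\ker\a}X_g=4n_\a,\qquad
\sum_{g\in E}X_g^2=2\sum_\a n_\a^2.
\end{equation}
If $t$ is an involution in $\ker\a$, then $V_\a$ is spanned by eight of
the vectors $u_i$ attached to $t$. Their indices form the intersection
of $\Om$ with a coset of $\bar E$, which we call a \emph{block}, and
\begin{equation}\label{block}
n_\a(v)=\frac18\sum_{i\in\text{block}}(v,u_i)^2.
\end{equation}

The description of $\La$ through the components $V_\a$ goes back to its
construction \cite{Th2,Smith,KT}. We derive the form of it that we need
from Theorem~\ref{local}.

\begin{pr}\label{parity}
Let $v\in\La$. The numbers $n_\a(v)$ are integers, and
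$\lambda(g)=(-1)^{X_g(v)}$ is a character of $E$. If $\lambda=1$, then
all the $n_\a(v)$ are even. If $\lambda\ne1$, then $n_\lambda(v)$ is
even and $n_\a(v)\ge1$ for every $\a\ne\lambda$.
\end{pr}

\noindent\textbf{Proof.} That $\lambda$ is a character follows from
Theorem~\ref{local}(b). Fix $\a$, and put $A=\ker\a$ and
$K=\pi_\a\La$. The dual lattice of $K$ is $K^*=\La\cap V_\a$. As
$16\pi_\a=\sum_{g\in A}g$, the quotient $K/K^*$ is a $2$-group.

Take $h\in D$ of order $15$ which fixes $\a$ and is transitive on
$A\setminus\{1\}$. The nontrivial powers of $h$ fix no other nontrivial
character of $E$, so their traces on $V_\a$ are their traces on $V$.
Since $\chi(h^3)=-2$ and $\chi(h^5)\ne8$, the characteristic polynomial
of $h$ on $V_\a$ is the $15$th cyclotomic polynomial. Thus $K$ and
$K^*$ are fractional ideals of $\Q(\zeta_{15})$. In this field
$(2)=\mathfrak p\bar{\mathfrak p}$ with
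$\mathfrak p\ne\bar{\mathfrak p}$. The module $K/K^*$ is self-dual, so
$K^*=2^kK$ for some $k$.

It follows that $2^{k/2}K$ is unimodular. It is even, because
$(y,y)=-2(y,h^5y)$, and so it is the lattice $E_8$. Hence
$\min K^*=2^{k+1}$, and $k\ge3$ by (F5). By Theorem~\ref{local}(a),
$K^*$ contains the vectors $(u_i+u_j)/2$ for $i\ne j$ in a block, and
these have norm $16$. So $k=3$, and $n_\a$ is the standard integral
quadratic form of $E_8$.

By Theorem~\ref{local}(a) again, the restriction $\lambda|_A$ depends
only on $\pi_\a v$. This gives a nonzero $h$-equivariant homomorphism
$K\to\Hom(A,\pm1)$, which is onto because $h$ acts irreducibly on the
target. Let $K_0$ be its kernel. If $\lambda|_A\ne1$, then
$\pi_\a v\ne0$ and $n_\a(v)\ge1$.

The space $K_0/2K$ is $\mathfrak pK/2K$ or $\bar{\mathfrak p}K/2K$, so
$h$ is transitive on its $15$ nonzero vectors. The form $n_\a\bmod2$ is
therefore constant on them. A quadratic form of dimension $4$ over
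$\F_2$ is isotropic, so this constant is $0$. Hence $n_\a(v)$ is even
when $\lambda|_A=1$. $\square$

\subsection{On vectors of norm $10$}

Assume from now on that $v\in\La$ has norm $10$. For an involution $t$,
the vectors $v\pm tv$ have norms $20\pm2X_t$. By (F5), either
$|X_t|\le5$ or $X_t=\pm10$, and $X_t\ne10$ by Theorem~\ref{local}(d).
If $t\in E$, then
$$\sum_{\a(t)=1}n_\a=20+2X_t,\qquad\sum_{\a(t)=-1}n_\a=20-2X_t,$$
the sums having $15$ and $16$ terms. When $\lambda\ne1$, at most one
$n_\a$ vanishes. So Proposition~\ref{parity} gives:
\begin{equation}\label{even}
\text{if $X_t\in\{4,-4,-10\}$, then $\lambda=1$ on every conjugate of $E$ containing $t$.}
\end{equation}

The next proof uses the nine orthonormal bases attached to the
$\bar E_k$, as in the work of Calderbank, Cameron, Kantor and Seidel
\cite{CCKS}.

\begin{lm}\label{four}
Let $r$ be an involution with $X_r=4$, and put $z=(v-rv)/2$. Then
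$qz\ne\pm z$ for every involution $q\ne r$ of $Q_r$.
\end{lm}

\noindent\textbf{Proof.} Over $\R$, the $(-1)$-eigenspace of $r$ is an
orthogonal sum of eight copies of the faithful irreducible $Q_r$-module
$R$, of dimension $16$. Let $z_1,\dots,z_8\in R$ be the components of
$z$, and put $\rho=\sum_jz_jz_j^{\sf T}$. This matrix is positive
semidefinite with trace $(z,z)=3$, and $\tr(\rho q)=(z,qz)$ for
$q\in Q_r$.

Choose a lift $q$ of each of the $135$ nonzero singular vectors of
$Q_r/\gen r$. With the identity, these lifts form an orthogonal basis of
the symmetric matrices on $R$. Hence
$$9+\sum_q(z,qz)^2=16\tr\rho^2\le144,$$
with equality only if $\rho$ has rank one.

Each of the nine groups $E_k$ containing $r$ has an orthonormal
eigenbasis in $R$, indexed by its $16$ characters $\b$ with
$\b(r)=-1$. The diagonal entries of $\rho$ in this basis are the
$n_\b/4$. By (\ref{even}) the $n_\b$ are even, and their sum is $12$.
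So the $15$ lifts lying in $E_k$ contribute
$\sum_\b n_\b^2-9\ge15$ to the sum above. As $9+9\cdot15=144$, equality
holds throughout. Thus $\rho=\frac12xx^{\sf T}$, where $x$ has six
coordinates $\pm1$ and ten coordinates $0$ in each of the nine bases.

Suppose that $qz=\pm z$, so that $qx=\pm x$. We may assume that
$q\in E_1$. Let $A$ be a complement of $\gen r$ in $E_2$, and let
$e\in R$ be a unit eigenvector of $E_1$. The eigenbases of $E_1$ and
$E_2$ are
$$\{ge\colon g\in A\}\qquad\text{and}\qquad
\Big\{\tfrac14\sum_{g\in A}\psi(g)\,ge\colon\psi\in\Hom(A,\pm1)\Big\}.$$
Write $x=\sum_{g\in Z}x_g\,ge$, with $|Z|=6$ and $x_g=\pm1$. For each
$\psi$ the sum $\sum_{g\in Z}x_g\psi(g)$ is $0$ or $\pm4$, so it has an
odd number of negative terms. Comparing with $\psi=1$, we get
$\prod_{g\in Z}\psi(g)=1$ for all $\psi$. Hence $\prod_{g\in Z}g=1$.

But $qx=\pm x$ places $Z$ in a coset of a subgroup of index $2$ in $A$.
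The eight elements of such a coset also have product $1$, so the two
outside $Z$ would be equal. $\square$\smallskip

\begin{pr}\label{values}
For every involution $t$, either $X_t\ge-2$ or $X_t=-10$.
\end{pr}

\noindent\textbf{Proof.} We have $c(v)\cdot c(v)=16(10+X_t)$. If $X_t$
is odd, this is at least $120$ by Theorem~\ref{local}(a), which
excludes $-3$ and $-5$. It remains to exclude $X_t=-4$. In that case
$c(v)=2d$ with $d\in\Z^\Om$ and $d\cdot d=24$.

Let $x=d\bmod2$. By (\ref{even}) and (\ref{block}), $x$ meets every
block of each of $E_1,\dots,E_9$ in a multiple of $4$ points. Every
point of $\Om$ lies in nine blocks, and any two of these have no other
point in common. If $x$ were nonempty, it would have at least
$1+9\cdot3=28$ points. So $d=2e$ with $e\in\Z^\Om$ and $e\cdot e=6$.

The word $e\bmod2$ lies in $M_2$, so it is orthogonal to all the
$\ell_a$. Hence the support of $e$ either has three points or consists
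of six points with sum zero. Its orthogonal space in $W$ has dimension
at least $3$, and so contains a nonzero singular vector. Let $q\in Q_t$
be a lift of this vector. Then $q$ fixes $v+tv$, whence
$X_q+X_{tq}=(v,v+tv)=6$.

The involutions $q$ and $tq$ lie in some $E_k$, so $X_q$ and $X_{tq}$
are even by (\ref{even}). Both are at most $5$, so after exchanging $q$
and $tq$ if necessary we have $X_q=4$. Now $t\in E_k\subset Q_q$, and
$(1+t)(v-qv)=0$. This contradicts Lemma~\ref{four}.
$\square$\smallskip

We next compute some means. On the sphere of norm $10$ in $\R^{248}$,
the norm of the projection onto a subspace of dimension $2m$ has $j$th
moment
$$10^j\,\frac{m(m+1)\cdots(m+j-1)}{124\cdot125\cdots(123+j)}.$$
Apply this with $m=4$ to $n_\a/4$, and with $m=60$ to $(10+X_t)/2$. By
(F5), the means over the orbit $Gv$ are those of Table~3.

\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
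&$j=1$&$j=2$&$j=3$\\ \hline
$31\times$ mean of $n_\a^j$&$40$&$64$&$2560/21$\\ \hline
$31\times$ mean of $X_t^j$&$-10$&$28$&$-520/21$\\ \hline
\end{tabular}\smallskip

\textsc{Table 3}
\end{center}\smallskip

\begin{lm}\label{stab}
At most $10935$ involutions of $G$ send $v$ to $-v$.
\end{lm}

\noindent\textbf{Proof.} Let $H$ be the stabilizer of $v$. These
involutions lie in one coset of $H$, so it suffices to prove that
$|H|\le10935$. No involution fixes $v$, so $H$ has odd order and is
solvable by the Feit--Thompson theorem. The integer $(X_t^3-X_t)/6$ has
mean $-5/63$ on $Gv$, so $63$ divides $|G:H|$. Hence $|H|$ is divisible
neither by $3^9$ nor by $7^2$. Groups of order $91$ or $133$ are
cyclic, so by (F1) and Hall's theorem neither of these numbers divides
$|H|$.

We go through the exceptions in (F3). In the two subgroups of order
$2^4\cdot3^{10}$ we get $|H|\le3^8$. In ${}^3D_4(2){:}3$ and
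$U_3(8){:}6$ we get $|H|\le3^5\cdot19$. In $(3\times G_2(3)){:}2$, the
inequality $|H|>10935$ forces $|H|=3^7\cdot7$ or $3^7\cdot13$. Then
$G_2(3)$ would have a subgroup of order $3^6\cdot7$ or $3^6\cdot13$,
contrary to (F3). $\square$\smallskip

All is now in place for the main result.

\begin{te}\label{main}
The Thompson--Smith lattice has minimum $12$.
\end{te}

\noindent\textbf{Proof.} By (F5) and Theorem~\ref{local}(d), we only
have to exclude a vector $v$ of norm $10$. Put
$$\varphi(x)=x^2+\tfrac{17}{30}(x^3-x),\qquad
\gamma(n)=\tfrac25(n-1)(n-2)(n-3),$$
and consider the even polynomial of degree $6$
$$\Phi=\sum_{t\in E\setminus\{1\}}\varphi(X_t)+\sum_{\a\ne1}\gamma(n_\a).$$
By Table~3, its mean over $Gv$ is
$$28-\frac{17}{30}\cdot\frac{310}{21}-\frac25\cdot\frac{170}{21}
=\frac{1033}{63}=\frac{83}5-\frac{64}{315}.$$
For $w\in\La$ of norm $10$, let $N(w)$ be the number of $t\in E$ with
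$tw=-w$. We claim that
\begin{equation}\label{key}
\Phi(w)\ge\tfrac{83}5-544\,N(w).
\end{equation}
Let $\lambda$ be the character attached to $w$. We use
Propositions~\ref{parity} and~\ref{values}, with $X_t$ and $n_\a$
evaluated at $w$.

First, suppose that $\lambda\ne1$. By (\ref{even}), $X_t\ge-2$ for all
$t\in E$. The $16$ odd values $X_t$ satisfy $\varphi(X_t)\ge1$. For the
$15$ even values we have $\varphi(-2)=\frac35$, $\varphi(0)=0$ and
$\varphi(x)>\frac35$ for $x\ge2$. By (\ref{fourier}), these $15$ values
have sum $4n_\lambda-10$. Moreover $\gamma(n_\a)\ge0$ for
$\a\ne\lambda$. If $n_\lambda=0$, at least five of the even values are
$-2$, and
$$\Phi(w)\ge16+5\cdot\tfrac35+\gamma(0)=\tfrac{83}5.$$
If $n_\lambda>0$, then $\gamma(n_\lambda)\ge0$. Since
$4n_\lambda-10\ne0$, some even value is nonzero, and again
$\Phi(w)\ge16+\frac35$.

Second, suppose that $\lambda=1$, so that all the $X_t$ and $n_\a$ are
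even. By (\ref{fourier}) we have $\sum_{t\ne1}X_t=-10$ and
$\sum_{t\ne1}X_t^2=2\sum_\a n_\a^2-100$. Hence
$$\Phi(w)=\sum_{\a\ne1}\big(2n_\a^2+\gamma(n_\a)\big)-117
+\tfrac{17}{30}\sum_{t\ne1}(X_t^3-4X_t).$$
For even $n\ge0$,
$$2n^2+\gamma(n)=\tfrac{26n-12}5+\tfrac25\,n(n-2)(n+1)\ge\tfrac{26n-12}5.$$
As $\sum_\a n_\a=40$, the first sum is at least $\frac{668}5$. Finally,
$x^3-4x$ is nonnegative for even $x\ge-2$, and it equals $-960$ at
$x=-10$. This proves (\ref{key}).

Let $\nu$ be the number of involutions of $G$ sending $v$ to $-v$. The
mean of $N$ over $Gv$ is $31\nu/976841775$. Averaging (\ref{key}), we
obtain
$$\nu\ge\frac{64}{315}\cdot\frac{976841775}{544\cdot31}
=\frac{200070}{17}>11768.$$
This contradicts Lemma~\ref{stab}. So $\La$ has no vector of norm $10$,
and $\min\La=12$. $\square$

\end{document}
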